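\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts}
\newcommand{\tpoint}[1]{\vspace{3mm}\par\refstepcounter{subsection}\noindent{\bf \thesubsection.} {\em #1. ---} }
\newcommand{\epoint}[1]{\vspace{3mm}\par\refstepcounter{subsection}\noindent{\bf \thesubsection.} {\em #1.} }
\newcommand{\bpoint}[1]{\vspace{3mm}\par\refstepcounter{subsection}\noindent{\bf \thesubsection.} {\bf #1.} }
\newcommand{\bpf}{\noindent {\em Proof. }}
\newcommand{\epf}{\qed \vspace{10pt}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\pagestyle{plain}
\title{The boundary of a contractible variety and the affineness of acyclic threefolds}
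\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Smooth contractible complex surfaces are affine (Fujita), while smooth contractible fourfolds need not be (Winkelmann). We study the remaining dimension. Let $X$ be a smooth threefold with the rational cohomology of a point. We show that every closed subvariety of $X$ other than $X$ is affine. We show that $X$ itself is affine as soon as its ring of functions is finitely generated, or its boundary has a Zariski decomposition on some compactification. Thus Winkelmann's phenomenon, a contractible variety obtained from an affine one by deleting a subset of codimension at least two, first occurs in dimension four. In any dimension $n$, we prove that every component of the deleted set has codimension at most $n/2$, and this is sharp. We do not decide whether every contractible threefold is affine.
\end{abstract}
\maketitle
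\tableofcontents

{\parskip=10pt

\section{Introduction}

An affine variety has no cohomology above its dimension. We are interested in the converse in its most extreme case, that of a variety with no cohomology at all. (Varieties are irreducible, separated and of finite type over $\C$. Cohomology with constant coefficients is taken in the classical topology.)

\epoint{Definition} A variety $X$ is {\em acyclic} if it is smooth and $H^i(X,\Q)=0$ for all $i>0$. An {\em affine model} of $X$ is an affine variety $V$ containing $X$ as a dense open subset. The {\em boundary} of the model is $V\setminus X$.

Every acyclic variety has affine models (Lemma~\ref{quasiaffine}). Fujita \cite{fujita} proved that acyclic surfaces are affine. Winkelmann \cite{winkelmann} found a contractible fourfold which is not: it is the complement of a plane in an affine quadric. Asok and Doran \cite{ad} gave many more examples in dimension at least four. The surveys \cite[Section~7.1]{zaidenberg} and \cite{ao} describe this history. It leaves one dimension undecided.

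\tpoint{Question} {\em Is every smooth contractible threefold affine? Is every acyclic threefold affine?}\label{question}

We fall short of a complete answer. We prove the following three results, of which the first two need no hypothesis beyond acyclicity.

\begin{itemize}
\item If $X$ is acyclic of dimension $n$, then every irreducible component of the boundary of every affine model has codimension at most $n/2$. The model may be arbitrarily singular, and each codimension $c$ with $2\leq c\leq n/2$ occurs (Theorem~\ref{codim}, Example~\ref{quadric}).
\item If $X$ is an acyclic threefold, then every closed subset $S\subsetneq X$ is affine (Theorem~\ref{surfaces}). This is false in dimension four.
\item An acyclic threefold $X$ is affine if and only if $\oh(X)$ is finitely generated, if and only if its boundary has a Zariski decomposition on some compactification (Theorem~\ref{criteria}).
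\end{itemize}

In the last condition the positive part may have irrational coefficients, and it need not be semiample. So a nef divisor that fails to be semiample, which is the classical source of rings that are not finitely generated, is not enough to produce a counterexample to Question~\ref{question}.

Section~\ref{basic} collects what acyclicity says about a compactification. The codimension bound is proved in Section~\ref{boundary}, and the theorem on surfaces in Section~\ref{surf}. Section~\ref{crit} contains the criteria for affineness. In Section~\ref{appl} we answer Question~\ref{question} when $X$ has an affine model with mild singularities, and we describe what remains open.

\epoint{Earlier work} The use of the Hodge index theorem on the boundary goes back to the case of surfaces \cite{fujita}, and the link between affineness and ample boundary divisors to Goodman \cite{goodman}. The proof of Theorem~\ref{codim} lifts an algebraic cycle to intersection cohomology with supports. Without supports, such lifts are due to Barthel, Brasselet, Fieseler, Gabber and Kaup \cite{bbfgk}, and Weber \cite{weber} derived their theorem from the decomposition theorem. Testing affineness on surfaces is the subject of Brenner's paper \cite{brenner}. He shows that this test is insufficient for general quasi-affine varieties, so Theorem~\ref{surfaces} does not by itself answer Question~\ref{question}.

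\section{Basic properties of acyclic varieties}\label{basic}

The first lemma is well known.

\tpoint{Lemma} {\em An acyclic variety $X$ is quasi-affine. In particular, it has a normal affine model.}\label{quasiaffine}

\bpf Embed $X$ in a smooth complete variety $Y$, with complement a divisor $D=\bigcup D_i$. The sequence of cohomology with supports in $D$ shows that $H^1(Y,\Q)$ injects into $H^1(X,\Q)=0$, and it continues
\begin{equation}\label{gysin}
0=H^1(X,\Q)\longrightarrow \bigoplus_i \Q\, D_i\longrightarrow H^2(Y,\Q)\longrightarrow H^2(X,\Q)=0.
\end{equation}
Thus $\Pic^0Y=0$, and the $D_i$ span $\Pic Y\otimes\Q$. Hence $\Pic X$ is a torsion group. The complement of a nonempty affine open set $U\subset X$ has pure codimension one \cite[Corollary~2.4]{rv}. Some multiple of it is principal, so $U=\{f\neq0\}$ for a function $f\in\oh(X)$. Therefore $\oh_X$ is ample and $X$ is quasi-affine. Normalizing an affine model gives a normal one. \epf

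A {\em good compactification} of $X$ is a smooth projective variety $Y\supset X$ such that $D=Y\setminus X$ is a divisor with simple normal crossings. We always write $D_i$ for the irreducible components of $D$.

\tpoint{Lemma} {\em Let $Y$ be a good compactification of an acyclic threefold $X$.
\begin{enumerate}
\item[(a)] The classes of the $D_i$ are a basis of $H^2(Y,\R)$.
\item[(b)] $D$ is connected.
\item[(c)] The restriction $H^2(Y,\R)\to H^2(D,\R)$ is bijective.
\item[(d)] Let $m_i\in H^2(D_i,\R)$ be classes such that $m_i$ and $m_j$ have the same degree on each component of $D_i\cap D_j$, for all $i\neq j$. Then there is an $\R$-divisor $M$ supported on $D$ with $M|_{D_i}=m_i$ for all $i$.
\end{enumerate}}\label{topology}

\bpf Part (a) is \eqref{gysin}. By Poincar\'e duality, $H^k(Y,D;\R)=H^k_c(X,\R)=0$ for $k<6$, which gives (b) and (c).

For (d), let $D^{(p)}$ be the disjoint union of the $(p+1)$-fold intersections of the $D_i$. Consider the Mayer--Vietoris spectral sequence
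$$E_1^{pq}=H^q(D^{(p)},\R)\Longrightarrow H^{p+q}(D,\R).$$
The hypothesis says that $(m_i)\in E_1^{0,2}$ is killed by $d_1$. The higher differentials land in subquotients of $H^1(D^{(2)},\R)$ and $H^0(D^{(3)},\R)$. These groups vanish because $D^{(2)}$ is finite and $D^{(3)}$ is empty. So $(m_i)$ comes from $H^2(D,\R)$, and we apply (c) and (a). \epf

We will use the Hodge index theorem in the following form. If $A$ is ample on a smooth projective threefold, the form $(E,E')\mapsto E\cdot E'\cdot A$ on real divisor classes is nondegenerate, with exactly one positive eigenvalue. If $P$ is nef and big then $P^2\cdot A>0$. Hence, for a nonzero class $E$,
\begin{equation}\label{index}
E\cdot P\cdot A=0\quad\Longrightarrow\quad E^2\cdot A<0.
\end{equation}

\epoint{Notation}\label{notation} Given an affine model $V\subset\A^N$ of $X$, let $\overline V$ be its closure in $\mathbb P^N$. By resolution of singularities, there is a good compactification $Y$ of $X$ with a morphism $\pi:Y\to\overline V$ extending the identity of $X$, and $\pi^{-1}(X)=X$. We write $P_V$ for the pullback of the hyperplane at infinity. It is an effective, nef and big divisor with support $Y\setminus\pi^{-1}(V)\subset D$.

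\section{The codimension of the boundary}\label{boundary}

In this section the dimension is arbitrary.

\tpoint{Theorem} {\em Let $V$ be an affine variety of dimension $n$, and let $X\subset V$ be a smooth dense open subset. If $V\setminus X$ has an irreducible component of codimension $c>n/2$, then $H^{2c-1}(X,\Q)\neq0$. In particular, if $X$ is acyclic, then every component of $V\setminus X$ has codimension at most $n/2$.}\label{codim}

When $V$ is smooth, this follows by considering the class of the component in cohomology with supports. In general we replace the constant sheaf by the intersection complex $\mathcal I$ of $V$, normalized so that $\mathcal I|_X=\Q_X$. We need two results from \cite{bbd}. By Artin vanishing \cite[4.1.1]{bbd}, $H^k(V,\mathcal I)=0$ for $k>n$. By the decomposition theorem \cite[6.2.5]{bbd}, if $\pi:W\to V$ is a projective resolution that is an isomorphism over $X$, then
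\begin{equation}\label{decomposition}
R\pi_*\Q_W\cong\mathcal I\oplus\mathcal R,
\end{equation}
with $\mathcal R$ supported on $V\setminus X$.

\bpf Put $B=V\setminus X$, and let $Z$ be the given component. The sequence
$$H^{2c-1}(X,\Q)\longrightarrow H^{2c}_B(V,\mathcal I)\longrightarrow H^{2c}(V,\mathcal I)=0$$
is exact, so it suffices to show that the middle group is nonzero.

Choose a closed subvariety $Z'\subset W$ mapping generically finitely onto $Z$. Its fundamental class in Borel--Moore homology is an element
$$\alpha\in H^{BM}_{2n-2c}(\pi^{-1}(B),\Q)=H^{2c}_{\pi^{-1}(B)}(W,\Q)=H^{2c}_B(V,R\pi_*\Q_W).$$
Write $\alpha=\alpha_{\mathcal I}+\alpha_{\mathcal R}$ according to \eqref{decomposition}.

Let $z$ be a general point of $Z$. For every sufficiently small neighborhood $U$ of $z$, we have $B\cap U=Z\cap U$. The restriction of $\alpha$ over $U$ pushes forward to a positive multiple of the fundamental class of $Z\cap U$. So the germ of $\alpha$ at $z$ is nonzero.

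As $\mathcal R$ is supported on $B$, the germ of $\alpha_{\mathcal R}$ lies in
$$\ch^{2c}_B(\mathcal R)_z=\ch^{2c}(\mathcal R)_z\subset H^{2c}(\pi^{-1}(z),\Q).$$
Now $\dim\pi^{-1}(Z)\leq n-1$ and $z$ is general, so $\dim\pi^{-1}(z)\leq c-1$. The last group therefore vanishes. Hence $\alpha_{\mathcal I}\neq0$. \epf

\epoint{Example: the bound is sharp}\label{quadric} For $c\geq2$, consider the smooth affine quadric
$$Q=\{x_1y_1+\cdots+x_cy_c=t(t+1)\}$$
of dimension $2c$, and the subvariety $E=\{x_1=\cdots=x_c=0,\ t=-1\}$ of codimension $c$. The complement $Q\setminus E$ is contractible. For $c=2$ it is Winkelmann's example, and for all $c$ it is even $\A^1$-contractible \cite{adf}. Multiplying by $\A^{n-2c}$ realizes the codimension $c$ in every dimension $n\geq2c$.

\tpoint{Corollary} {\em Let $c\geq2$. There is an affine variety of dimension $n$ containing a nonempty closed subset of pure codimension $c$ with smooth contractible complement if and only if $n\geq2c$.} \qed

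\section{Surfaces in acyclic threefolds}\label{surf}

For an acyclic threefold, Theorem~\ref{codim} says that the boundary of an affine model is a divisor. This is weaker than it may appear. On a singular threefold two divisors can meet in an isolated point, as two planes do on the cone $xy=zw$, and then the complement of either one is not affine. We show that this does not happen either.

\tpoint{Theorem} {\em Let $X$ be an acyclic threefold. Then every closed subset $S\subsetneq X$ is affine.}\label{surfaces}

The proof is completed in Section~\ref{pfsurfaces}. The main step applies to analytic surfaces as well.

\tpoint{Proposition} {\em Let $V$ be an affine model of an acyclic threefold $X$, and let $z\in V\setminus X$. No irreducible germ of an analytic surface in $V$ at $z$ meets $V\setminus X$ only in $z$.}\label{germ}

\bpf Suppose that there is such a germ. Represent it by an irreducible closed analytic surface $S_0$ in a neighborhood $U$ of $z$, with $S_0\setminus X=\{z\}$. Take $\pi:Y\to\overline V$ and $P=P_V=\sum p_iD_i$ as in Section~\ref{notation}. Put $F=\pi^{-1}(z)$, and fix an ample divisor $A$ on $Y$.

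{\em Step 1: a divisor on $D$.} Let $\widetilde S$ be the strict transform of $S_0$ in $\pi^{-1}(U)$. It is a Cartier divisor having no component in common with $D$. Its intersection with $D$ is contained in $F$, and is nonempty because $\pi$ is proper. So $\widetilde S|_D$ has compact support, and extends by zero to an effective analytic Cartier divisor $C$ on $D$. The divisors $C_i=C|_{D_i}$ are effective, are supported in $F$, and are not all zero. By Lemma~\ref{topology}(a) and (c), there is an $\R$-divisor $M$ supported on $D$ such that
\begin{equation}\label{restriction}
M|_{D_i}=C_i\quad\text{in }H^2(D_i,\R)\text{ for all }i.
\end{equation}

{\em Step 2: every component of $M$ is contracted to a point by $\pi$.} The support of $P$ is disjoint from $F$, so $C_i=0$ whenever $p_i>0$. Thus $M\cdot P=\sum p_iC_i=0$ in $H^4(Y,\R)$.

Let $H\subset Y$ be the preimage of a general hyperplane. It is a smooth connected surface, transverse to $D$ and linearly equivalent to $P$. We have $(M|_H)^2=0$ and $M|_H\cdot A|_H=0$. By the Hodge index theorem on $H$, the class of $M|_H$ is zero.

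The Lefschetz theorem for smooth quasiprojective varieties \cite[Part~II, Section~1.2]{gm} says that a general hyperplane section of the threefold $X$ has the same fundamental group as $X$. So $H^1(X\cap H,\Q)=0$. As in \eqref{gysin}, the irreducible components of $D\cap H$ are then linearly independent in $H^2(H,\R)$. It follows that no component of $M$ meets $H$, which is the claim. In particular $\Supp M\neq D$, since $H$ meets $\Supp P$.

{\em Step 3: $-M$ is effective.} Write $M=M_+-M_-$, where $M_+$ and $M_-$ are effective and have no common component. By \eqref{restriction}, $M\cdot M_+\cdot A\geq0$. Hence
$$M_+^2\cdot A\ \geq\ M_-\cdot M_+\cdot A\ \geq\ 0.$$
But $M_+\cdot P\cdot A=0$ by Step 2. So \eqref{index} and Lemma~\ref{topology}(a) give $M_+=0$.

{\em Step 4: conclusion.} Let $D_j$ be a component of $D$ that does not occur in $M$. By \eqref{restriction}, the effective divisor $C_j+M_-|_{D_j}$ on the projective surface $D_j$ has class zero, so it is zero. Thus $C_j=0$, and $D_j$ is disjoint from $\Supp M$. As $D$ is connected and $\Supp M\neq D$, we get $M=0$. Then every $C_j$ is zero, contradicting Step 1. \epf

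\epoint{Proof of Theorem~\ref{surfaces}}\label{pfsurfaces} By Chevalley's theorem, the image of an affine scheme under a finite surjective morphism is affine. So we may assume that $S$ is irreducible. Quasi-affine curves are affine, so we may assume that $S$ is a surface.

Let $V$ be an affine model of $X$, and let $\nu:T\to V$ be the normalization of the closure of $S$. Suppose that $\nu^{-1}(V\setminus X)$ has an isolated point $t$. The image of the analytic germ of $T$ at $t$ is then an irreducible surface germ meeting $V\setminus X$ only in $\nu(t)$, contrary to Proposition~\ref{germ}. So $\nu^{-1}(V\setminus X)$ is empty or of pure dimension one. By a theorem of Nagata \cite[Chapter~V]{nagata}, the complement of such a closed set in a normal affine surface is affine. Thus $\nu^{-1}(X)$ is affine. It is finite and surjective over $S$, so $S$ is affine. \epf

\tpoint{Corollary} {\em If $X$ is an acyclic threefold, then $H^i(X,\mathcal F)=0$ for every quasicoherent sheaf $\mathcal F$ and every $i\geq2$. The \'etale cohomology of every torsion sheaf on $X$ vanishes in degrees greater than four.}

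\bpf A nonempty affine open set and its complement form an affine stratification of length at most one, in the sense of Roth and Vakil. They show that a stratification of length $\ell$ forces these two kinds of cohomology to vanish above degrees $\ell$ and $\dim X+\ell$ respectively \cite[Proposition~4.12, Corollary~4.19]{rv}. \epf

\epoint{Examples} {\em (a)} Theorem~\ref{surfaces} fails in dimension four. In Example~\ref{quadric} with $c=2$, a general surface section of $Q$ meets $E$ in a nonempty finite set. Its intersection with $Q\setminus E$ is therefore not affine.

{\em (b)} The complement of a line in $\A^3$ has reduced cohomology only in degree three, and it contains a punctured plane as a closed subset. So a single cohomology class is enough to destroy the conclusion.

\section{Criteria for affineness}\label{crit}

Let $G$ be an effective $\R$-divisor on a smooth projective variety $Y$. A {\em Zariski decomposition} of $G$, in the sense of Cutkosky, Kawamata and Moriwaki, is an expression $G=P+N$, with $P$ a nef $\R$-divisor and $N$ an effective $\R$-divisor, such that
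$$H^0(Y,\lfloor mP\rfloor)=H^0(Y,\lfloor mG\rfloor)\quad\text{for all }m\geq1,$$
as spaces of rational functions. The following theorem gathers the results of this section.

\tpoint{Theorem} {\em For an acyclic threefold $X$, the following are equivalent.
\begin{enumerate}
\item[(a)] $X$ is affine.
\item[(b)] $\oh(X)$ is a finitely generated $\C$-algebra.
\item[(c)] On some good compactification, some effective $\R$-divisor with support exactly $D$ has a Zariski decomposition.
\item[(d)] On some good compactification, there is a nef and big $\R$-divisor $P=\sum p_iD_i$ with all $p_i\geq0$, such that $P^2\cdot D_i=0$ whenever $p_i=0$.
\end{enumerate}}\label{criteria}

The implications are assembled in Section~\ref{pfcriteria}. Acyclicity enters through the next proposition.

\tpoint{Proposition} {\em Let $X$ be an acyclic threefold, and let $P$ be as in Theorem~\ref{criteria}(d). Then $p_i>0$ for all $i$, and $D$ is the support of an effective ample divisor.}\label{positive}

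\bpf Let $I$ be the set of indices $i$ with $p_i=0$. For $i\in I$,
$$0=P^2\cdot D_i=\sum_{j\notin I}p_j\,(P\cdot D_i\cdot D_j).$$
Since $P$ is nef, it has degree zero on every component of $D_i\cap D_j$ with $i\in I$ and $j\notin I$. The classes
$$m_i=P|_{D_i}\quad(i\in I),\qquad m_j=0\quad(j\notin I)$$
therefore satisfy the hypothesis of Lemma~\ref{topology}(d). Let $M$ be an $\R$-divisor with these restrictions.

We have $M\cdot P=\sum_{j\notin I}p_j\,M\cdot D_j=0$. Also $M^2\cdot D_i=m_i^2=0$ for every $i$. Let $A$ be an ample divisor. By Lemma~\ref{topology}(a) its class is a combination of the $D_i$, so $M^2\cdot A=0$. By \eqref{index}, the class of $M$ is zero.

For $i\in I$, the effective divisor $P|_{D_i}=\sum_{j\notin I}p_jD_j|_{D_i}$ thus has class zero. So $D_i$ is disjoint from every $D_j$ with $j\notin I$. As $D$ is connected and $P\neq0$, the set $I$ is empty.

For $m\gg0$, the ample class $A+mP$ is now a combination of the $D_i$ with positive coefficients. Ampleness is an open condition, so we may perturb the coefficients to positive rational numbers and clear denominators. \epf

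\tpoint{Lemma} {\em In Theorem~\ref{criteria}, (b) implies (d).}\label{fg}

\bpf As $X$ is quasi-affine and normal, $V=\Spec\oh(X)$ is a normal affine model. Its boundary has codimension at least two. (Reason: for any prime divisor on a normal affine variety, there is a rational function with a pole along it and along no other prime divisor.) Take $P=P_V$. If $p_i=0$, then $\pi$ maps the generic point of $D_i$ into $V\setminus X$. So $\dim\pi(D_i)\leq1$, and $P^2\cdot D_i=0$. \epf

For the next lemma we recall two facts about the volume of divisors. First, the growth rate of $h^0(\lfloor mG\rfloor)$ computes $\vol(G)$ for every $\R$-divisor $G$ \cite{fkl}. Second, the volume is differentiable on the big cone, and at a nef and big class $P$ on an $n$-fold its derivative in the direction $E$ is $nP^{n-1}\cdot E$ \cite[Theorem~A]{bfj}.

\tpoint{Lemma} {\em In Theorem~\ref{criteria}, (c) implies (d).}\label{zariski}

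\bpf Let $G=P+N$ be the given decomposition. The function $1$ is a section of $\lfloor G\rfloor$, hence of $\lfloor P\rfloor$. So $0\leq P\leq G$, and we can write $P=\sum p_iD_i$ with $p_i\geq0$.

For large $m$, the space $H^0(Y,\lfloor mG\rfloor)$ contains generators for the coordinate ring of an affine model. Thus $G$ is big, and $\vol(P)=\vol(G)>0$.

If $p_i=0$, then $D_i$ occurs in $N$. So $P\leq P+tD_i\leq G$ for small $t\geq0$, and $\vol(P+tD_i)$ is constant for these $t$. Differentiating at $t=0$ gives $P^2\cdot D_i=0$. \epf

\epoint{Proof of Theorem~\ref{criteria}}\label{pfcriteria} Clearly (a) implies (b). It also implies (c): take $V=X$ and $G=P=P_V$. Each of (b) and (c) implies (d), by Lemmas~\ref{fg} and \ref{zariski}. Finally (d) implies (a) by Proposition~\ref{positive}, since the complement of an effective ample divisor in a projective variety is affine. \epf

\section{Applications to threefolds with mildly singular models}\label{appl}

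\bpoint{Log terminal models} A normal variety $V$ is {\em of klt type} if $(V,\Delta)$ is Kawamata log terminal for some effective $\Q$-divisor $\Delta$. For such a $V$ and any Weil divisor $B$, the algebra $\bigoplus_{m\geq0}\oh_V(mB)$ is finitely generated \cite{bchm}. For example, varieties with rational Gorenstein singularities are of klt type.

\tpoint{Corollary} {\em An acyclic threefold is affine if it has an affine model of klt type, or if it is an open subset of a Mori dream space.}\label{klt}

\bpf In either case, let $B$ be the sum of the prime divisors in the complement of $X$. The ring $\oh(X)=\bigcup_mH^0(mB)$ is a quotient of the finitely generated ring $\big(\bigoplus_mH^0(mB)\big)$. Apply Theorem~\ref{criteria}. \epf

\bpoint{Models with unibranch boundary} A different argument reaches singularities for which finite generation is not available.

\tpoint{Proposition} {\em Let $V$ be a normal affine model of an acyclic threefold $X$. Suppose that the boundary $B$ is analytically irreducible at each of its points. Suppose also that each singular point of $V$ is rational, or is isolated and Cohen--Macaulay. Then $X$ is affine.}\label{unibranch}

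Let $j:X\to V$ be the inclusion. For $z\in B$, let $X_z$ be the intersection of $X$ with a small ball around $z$.

\tpoint{Lemma} {\em For every normal affine model $V$ of an acyclic threefold $X$, and every point $z$ of its boundary $B$, we have $H^k(X_z,\Q)=0$ for $k\geq3$, and $H^1(X_z,\Q)\neq0$.}\label{local}

\bpf Put $K=Rj_*\Q_X$, so that $\ch^k(K)_z=H^k(X_z,\Q)$. By Theorem~\ref{codim}, $B$ has pure dimension two. The sheaf $\ch^1(K)$ is supported on $B$, and the $\ch^k(K)$ with $k\geq2$ are supported in dimension at most one.

At a general point $v$ of a curve in $B$, the space $X_v$ has the homotopy type of the link of a normal surface germ with a nonempty union of circles removed. This is a connected noncompact $3$-manifold. So the sheaves $\ch^k(K)$ with $k\geq3$ are supported in a finite set $\Sigma$, which we enlarge to contain $z$.

Let $\iota:V\setminus\Sigma\to V$ be the inclusion. The $k$th cohomology sheaf of $\iota_!\iota^*K$ is zero for $k\geq3$, and has support of dimension at most $3-k$ otherwise. By Artin vanishing, $H^k(V,\iota_!\iota^*K)=0$ for $k\geq4$. Hence
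$$H^k(X,\Q)\longrightarrow\bigoplus_{v\in\Sigma}\ch^k(K)_v$$
is surjective for $k\geq3$. This proves the first claim.

The Euler characteristic of $X_z$ is zero. Indeed, with $\pi$ as in Section~\ref{notation}, it is the integral over $\pi^{-1}(z)$, with respect to Euler characteristic, of the local Euler characteristic of the complement of $D$. Near a point of $D$ this complement has the homotopy type of a torus of positive dimension. So the Betti numbers of $X_z$ satisfy $b_1=b_0+b_2>0$. \epf

\epoint{Proof of Proposition~\ref{unibranch}} It suffices to show that $j$ is an affine morphism over an \'etale neighborhood of each $z\in B$. Choose a log resolution $\pi:W\to V$ by blowing up centers over $B$, and put $D=\pi^{-1}(B)$. There is a $\pi$-ample divisor $A$ such that $-A$ is effective and supported on $D$.

Put $F=\pi^{-1}(z)$. After passing to an \'etale neighborhood, we may assume that each component $D_i$ meets $F$ in a nonempty connected set. This does not change $X_z$. Let $W_z$ be the preimage of a small ball around $z$. Each $D_i\cap W_z$ is connected, so we have an exact sequence
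$$H^1(W_z,\Q)\longrightarrow H^1(X_z,\Q)\longrightarrow\bigoplus_i\Q\,D_i\longrightarrow H^2(W_z,\Q).$$

Either hypothesis on the singularity gives $(R^1\pi_*\oh_W)_z=0$. (For an isolated normal threefold singularity this stalk is $H^2_z(\oh_V)$, by Grauert--Riemenschneider vanishing and duality.) The exponential sequence then gives $H^1(W_z,\Q)=0$. By Lemma~\ref{local}, there is a nonzero $\Q$-divisor $\Delta$ supported on $D$ whose class in $H^2(W_z,\Q)$ is zero. In particular $\Delta$ is numerically trivial on every fiber of $\pi$ over the ball.

Exactly one $D_i$ is not exceptional, namely the strict transform of $B$. Choose the sign of $\Delta$ so that its coefficient $b$ on this component is nonnegative. The negativity lemma \cite[Lemma~3.39]{km} states that if $-E$ is $\pi$-nef and $\pi_*E$ is effective, then $E$ is effective. For rational $\epsilon>0$, the divisor $\epsilon A-\Delta$ is ample on $F$, hence $\pi$-ample over a neighborhood of $z$. So $\Delta-\epsilon A\geq0$, and letting $\epsilon$ tend to zero gives $\Delta\geq0$. If $b$ were zero, the same argument would apply to $-\Delta$ and give $\Delta=0$. Thus $b>0$.

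So $\Supp\Delta$ meets every fiber of $\pi$ over a point of $B$ near $z$. Such a fiber is connected, and the effective divisor $\Delta$ is numerically trivial on it. Hence the fiber is contained in $\Supp\Delta$, and $\Supp\Delta=D$. For $m\gg0$, the divisor $A+m\Delta$ is effective with support $D$, and is $\pi$-ample over a neighborhood of $z$. Its complement is affine over that neighborhood. \epf

\bpoint{What remains open} Suppose that $X$ is an acyclic threefold which is not affine. By the results above:
\begin{itemize}
\item every closed subset of $X$ other than $X$ is affine;
\item $\oh(X)$ is not finitely generated;
\item on no good compactification does an effective divisor with support $D$ have a Zariski decomposition;
\item no affine model of $X$ satisfies the hypotheses of Corollary~\ref{klt} or of Proposition~\ref{unibranch}.
\end{itemize}
We have neither constructed such a threefold nor excluded one. By Theorem~\ref{criteria}, the second part of Question~\ref{question} is equivalent to the following.

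\tpoint{Question} {\em Is the ring of regular functions on an acyclic threefold always finitely generated?}

}

\end{document}
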